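# The $L^p$ domain of a Schrödinger operator with an arbitrary Kato class potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metafune and Sobajima determined the domain of $-\Delta+c|x|^{-\alpha}$, $0<\alpha<2$, in $L^p(\mathbb R^N)$. We determine the domain of $-\Delta+\mu$ for every signed measure $\mu$ in the Kato class. There are a function $\phi$ and a $C^1$ diffeomorphism $\Phi$, both independent of $p$, such that the domain is $\{\phi\cdot(w\circ\Phi):w\in W^{2,p}\}$ for all $1<p<\infty$. For potentials of one sign, the Kato condition is also necessary. We give applications to infinitely many non-radial singularities, many-body potentials and Coulomb eigenfunctions.

## 1. Introduction and results

Throughout, $N\ge2$ and $1<p<\infty$, and function spaces are over $\mathbb R^N$. Let $\Gamma(|x|)$ be the fundamental solution of $-\Delta$. Thus $\Gamma(r)=c_Nr^{2-N}$ for $N\ge3$ and $\Gamma(r)=\frac1{2\pi}\log\frac1r$ for $N=2$. A real, locally finite signed measure $\mu$ belongs to the *Kato class* $\mathcal K$ if
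$$
\lim_{r\to0}\ \sup_x\int_{B_r(x)}\Gamma(|x-y|)\,d|\mu|(y)=0. \tag{1}
$$
We identify a function $V$ with $V\,dx$. For $0<\alpha<2$, the class $\mathcal K$ contains:

- every $V$ with $|V|\le C(1+|x|^{-\alpha})$;
- $\sum_j c_j|x-z_j|^{-\alpha}$ with $\sum|c_j|<\infty$, even if the points $z_j$ are dense;
- many-body potentials $\sum_{i<j}c_{ij}|x_i-x_j|^{-\alpha}$, with $x_i\in\mathbb R^d$ and $d\ge2$;
- the nearly quadratic singularities $|x|^{-2}\big|\log|x|\big|^{-s}\mathbf 1_{\{|x|<1/2\}}$, for $N\ge3$ and $s>1$;
- surface measures of compact Lipschitz hypersurfaces.

For $\mu\in\mathcal K$, let $H=-\Delta+\mu$ be the self-adjoint operator defined by its quadratic form. Let $-H_p$ be the generator of $e^{-tH}$ in $L^p$.

### Previous results

Metafune and Sobajima [MS, §6] proved that, for $V=c|x|^{-\alpha}$ with $c\ne0$ and $0<\alpha<2$,
$$
D(H_p)=\begin{cases}
W^{2,p}, & \alpha<\frac Np,\\
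\{u\in W^{2,p}:u(0)=0\}\oplus\operatorname{span}\{\psi_0\}, & \frac Np\le\alpha<\frac Np+1,\\
\{u\in W^{2,p}:u(0)=0,\ \nabla u(0)=0\}\oplus\operatorname{span}\{\psi_0,\dots,\psi_N\}, & \alpha\ge\frac Np+1,
\end{cases} \tag{2}
$$
with explicit functions $\psi_j$. They remark in [MS, §8] that finitely many such singularities can be treated similarly. For infinitely many, they suggest that one probably needs bounded coefficients and separated centres.

For $V\ge0$ in the reverse Hölder class $B_p$, one has $D(H_p)=\{u\in W^{2,p}:Vu\in L^p\}$ [Sh, AB]. This requires $V\in L^p_{\rm loc}$.

For general Kato potentials, the semigroup and its smoothing properties are classical [AS, Si, SV]. I know of no earlier description of $D(H_p)$ in terms of Sobolev spaces for this class.

Zachhuber [Za] parametrises the $L^2$ domain on the torus by a nonlocal paracontrolled map. His potentials are distributions in $C^{-2+\delta}$ satisfying a structural hypothesis. That class neither contains nor is contained in the Kato class.

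### The main theorem

**Definition.** A pair $(\phi,\Phi)$ is *adapted* to $\mu$ if the following conditions hold, with the equations understood in distributions.

- **(A1)** $\phi$ is continuous, $0<\inf\phi\le\sup\phi<\infty$, and $-\Delta\phi+\phi\mu=q\phi$ for some $q\in L^\infty$.
- **(A2)** $\Phi$ is a bi-Lipschitz $C^1$ diffeomorphism of $\mathbb R^N$ with $D\Phi$ uniformly continuous, and $\operatorname{div}(\phi^2\nabla\Phi_k)=\phi^2\beta_k$ with $\beta_k\in L^\infty$ for $k=1,\dots,N$.

For such a pair, put $Uw=\phi\cdot(w\circ\Phi)$. This is an automorphism of every $L^p$. Put also
$$
A=-\sum_{j,k}\big((\nabla\Phi_j\cdot\nabla\Phi_k)\circ\Phi^{-1}\big)\partial_j\partial_k-\sum_k(\beta_k\circ\Phi^{-1})\partial_k+q\circ\Phi^{-1}.
$$

**Theorem 1.** *Let $\mu\in\mathcal K$.*

*(a) An adapted pair exists, with $\phi$ uniformly continuous. It is given by the geometrically convergent series (6) and (9) below.*

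*(b) For every adapted pair and every $1<p<\infty$, the map $U$ is an isomorphism of $W^{2,p}$ onto $D(H_p)$ with its graph norm, and $H_pU=UA$. Moreover,*
$$
D(H_p)=\{\phi\cdot(w\circ\Phi):w\in W^{2,p}\}
=\Big\{u:\ \frac u\phi\in W^{1,p},\ \ (D\Phi)^{-T}\nabla\frac u\phi\in (W^{1,p})^N\Big\}.
$$

*(c) For $\omega>\|q\|_\infty$ and $0<s<2$, we have $D((\omega+H_p)^{s/2})=UH^{s,p}$, where $H^{s,p}$ is the Bessel potential space. In particular, $D((\omega+H_p)^{1/2})=\phi W^{1,p}$.*

For potentials of one sign, the hypothesis cannot be weakened.

**Theorem 2.** *Let $\mu\ge0$ or $\mu\le0$ be a locally finite measure, and let $p>N/2$. Then $\mu\in\mathcal K$ if and only if there are a uniformly continuous $\phi$ with $0<\inf\phi\le\sup\phi<\infty$ and a bi-Lipschitz homeomorphism $\Phi$ of $\mathbb R^N$ such that*
$$
\big\|(-\Delta+\mu)\big(\phi\cdot(w\circ\Phi)\big)\big\|_p\le C\|w\|_{W^{2,p}}\qquad(w\in C_c^\infty). \tag{3}
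$$

### Consequences

The first consequence extends (2) to potentials satisfying only a size bound, with finitely or infinitely many singular points. Write $\delta_\Sigma=\operatorname{dist}(\cdot,\Sigma)$.

**Theorem 3.** *Let $\Sigma\ne\emptyset$ be a set whose distinct points have mutual distances bounded below. Let $V$ be real and measurable, with $|V|\le C(1+\delta_\Sigma^{-\alpha})$ and $0<\alpha<2$. Fix an adapted pair. Fix $\eta\in C_c^\infty$ equal to $1$ near $0$ and with sufficiently small support. For $z\in\Sigma$, put*
$$
\psi_{z,0}=\phi\cdot\eta(\Phi-\Phi(z)),\qquad \psi_{z,j}=(\Phi_j-\Phi_j(z))\,\psi_{z,0}\quad(1\le j\le N).
$$

*(i) If $\alpha<N/p$, then $D(H_p)=W^{2,p}$.*

*(ii) If $N/p\le\alpha<N/p+1$, then*
$$D(H_p)=\{u\in W^{2,p}:u|_\Sigma=0\}\oplus\Big\{\sum_{z}c_z\psi_{z,0}:c\in\ell^p\Big\}.$$

*(iii) If $\alpha\ge N/p+1$, then*
$$D(H_p)=\{u\in W^{2,p}:u|_\Sigma=0,\ \nabla u|_\Sigma=0\}\oplus\Big\{\sum_{z}\sum_{j=0}^Nc_{z,j}\psi_{z,j}:c\in\ell^p\Big\}.$$

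Section 6 also gives an adapted pair in closed form when $V$ is a multiple of a power of the distance to a subspace. This recovers the explicit functions of [MS].

The next result says exactly when the change of variables is needed for many-body potentials. In Theorems 4 and 5, $(\phi,\Phi)$ is the pair constructed for Theorem 1(a).

**Theorem 4.** *Let $V=\sum_{i=1}^m c_i\,\delta_{P_i}^{-\alpha}$, where $m\geq1$, $0<\alpha<2$, $c_i\in\mathbb R\setminus\{0\}$, and the $P_i$ are distinct affine subspaces of codimension $d\ge2$.*

*(i) If $(\alpha-1)p<d$, then $D(H_p)=\phi W^{2,p}$.*

*(ii) If $(\alpha-1)p\ge d$, there is no $F$ with $F,1/F\in L^\infty$ and $D(H_p)\subset FW^{2,p}$.*

Finally, consider atoms and molecules with Coulomb interactions. Fournais, M. and T. Hoffmann-Ostenhof and Østergaard Sørensen [FHHS] proved that every eigenfunction is an explicit universal factor times a $C^{1,1}$ function. They also proved that no universal factor gives more regularity. A universal change of variables gains almost one further derivative.

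**Theorem 5.** *Suppose that $|\mu|(B_r(x))\le Cr^{N-2+\gamma}$ for all $x$ and all $r\le1$, where $0<\gamma<1$. Then every eigenfunction of $H$ has the form $\phi\cdot(w\circ\Phi)$ with $w\in C^{2,\gamma}_{\rm loc}$.*

*For Coulomb Hamiltonians of atoms and molecules, this holds for all $\gamma<1$ with a single pair. Already for hydrogen, no factor and $C^1$ diffeomorphism give $w\in C^3$ for all eigenfunctions.*

### Origin of the method

Division by $\phi$ is the classical ground state transform, which [MS] use when $\alpha<N/p+1$. Removing a drift by a change of variables is Zvonkin's idea [Zv], and is related to the use of harmonic coordinates in [OZ]. Bogachev, Röckner and Shaposhnikov [BRS] use both devices for double divergence equations with lower order coefficients in $L^s_{\rm loc}$, $s>N$. Perturbation series for Kato class drifts appear in [CZ, BC].

The key step here is (8). It shows that the drift $2\nabla\phi/\phi$ produced by any Kato measure satisfies the Kato condition for drifts. This gives a $C^1$ change of variables, which suffices even though $\Phi$ need not belong to $W^{2,p}_{\rm loc}$.

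## 2. Tools

Let $g_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. For $\lambda>0$, put
$$
G_\lambda=\int_0^\infty e^{-\lambda t}g_t\,dt,\qquad
J_\lambda=\int_0^\infty e^{-\lambda t}g_t\,\frac{dt}{\sqrt{\pi t}},\qquad
\kappa(\lambda)=\sup_x\,(G_\lambda*|\mu|)(x).
$$
The functions $G_\lambda$ and $J_\lambda$ are the kernels of $(\lambda-\Delta)^{-1}$ and $(\lambda-\Delta)^{-1/2}$. The elementary bounds $|D^jg_t|\le Ct^{-j/2}g_{2t}$ and $e^{-s/2}\le s^{-1/2}$ give
$$
\sqrt\lambda\,G_\lambda+\int_0^\infty e^{-\lambda t}|\nabla g_t|\,dt\le C_NJ_{\lambda/2}. \tag{4}
$$
Since $1\le e\cdot e^{-t/\varepsilon}$ for $t\le\varepsilon$, we also have
$$
\int_0^\varepsilon g_t*|\mu|\,dt\le e\,\kappa(1/\varepsilon). \tag{5}
$$

We use the following standard results.

**(F1) Kato measures** [AS, BM, SV]. If $\mu\in\mathcal K$, then $\kappa(\lambda)$ is finite and tends to $0$ as $\lambda\to\infty$. The form
$$h(u,v)=\int\nabla u\cdot\nabla\bar v\,dx+\int u\bar v\,d\mu$$
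extends continuously from $C_c^\infty$ to $W^{1,2}$. For large $\omega$, the quantity $h(u,u)+\omega\|u\|_2^2$ is comparable to $\|u\|_{W^{1,2}}^2$. This form defines $H$. The semigroup $e^{-tH}$ extends to consistent $C_0$-semigroups on the spaces $L^p$, and $H_p=(H_{p'})^*$.

By mollification, the displayed formula for $h$ remains valid on $W^{1,2}\cap C_c$.

**(F2) Nondivergence operators** [K; L, §3.1]. Let $A$ be uniformly elliptic, with real bounded coefficients and uniformly continuous leading coefficients. Let $A_p$ be its realisation with domain $W^{2,p}$. Then $-A_p$ generates an analytic $C_0$-semigroup on $L^p$, and its graph norm is equivalent to the $W^{2,p}$ norm. The semigroups for different $p$ are consistent.

The operator $A$ of an adapted pair satisfies these hypotheses.

**(F3) Product rule.** Let $X$ be a continuous vector field with $\operatorname{div}X\in L^1_{\rm loc}$, and let $f\in C\cap W^{1,1}_{\rm loc}$. Then $\operatorname{div}(fX)=f\operatorname{div}X+\nabla f\cdot X$. This follows by mollifying $f$.

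We write $BUC$ for the space of bounded uniformly continuous functions with the supremum norm.

## 3. Construction of an adapted pair

We prove Theorem 1(a).

**Step 1: the factor.** Fix $\lambda$ with $\kappa(\lambda)\le\frac14$. For real $f\in BUC$, put $Sf=-G_\lambda*(f\mu)$. Then $\|Sf\|_\infty\le\frac14\|f\|_\infty$. The semigroup law gives
$$
Sf-e^{-\lambda\varepsilon}g_\varepsilon*Sf=-\int_0^\varepsilon e^{-\lambda t}g_t*(f\mu)\,dt.
$$
By (5), the right side tends to $0$ uniformly as $\varepsilon\to0$. Since $g_\varepsilon*Sf$ is Lipschitz, $Sf\in BUC$. Define
$$
\phi=\sum_{n\ge0}S^n1\in BUC. \tag{6}
$$
Then $\frac23\le\phi\le\frac43$ and $(\lambda-\Delta)(\phi-1)=-\phi\mu$. Hence (A1) holds with $q=\lambda(1-\phi)/\phi$.

**Step 2: the drift.** Put $\tau=\lambda/2$. The function $J_\tau*|\mu|$ is locally integrable, because its convolution with $J_\tau$ is the bounded function $G_\tau*|\mu|$. By (4) and Fubini's theorem, $\phi\in W^{1,1}_{\rm loc}$, and $b:=2\nabla\phi/\phi$ satisfies
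$$
|b|\le C\,J_\tau*|\mu|\quad\text{a.e.} \tag{7}
$$
We claim that
$$
\ell(\nu):=\sup_x\,(J_\nu*|b|)(x)\longrightarrow0\qquad(\nu\to\infty). \tag{8}
$$

Let $\nu\ge\tau$. In the double integral defining $J_\nu*J_\tau$, write the two times as $\theta t$ and $(1-\theta)t$. This gives
$$
J_\nu*J_\tau=\int_0^\infty e^{-\tau t}M\big((\nu-\tau)t\big)\,g_t\,dt,\qquad
M(s)=\frac1\pi\int_0^1\frac{e^{-s\theta}\,d\theta}{\sqrt{\theta(1-\theta)}}.
$$
The function $M$ decreases from $M(0)=1$ to $0$. Split the integral at $t=\varepsilon$ and use (5) and (7):
$$
\ell(\nu)\le C\Big(e\,\kappa(1/\varepsilon)+M\big((\nu-\tau)\varepsilon\big)\,\kappa(\tau)\Big).
$$
Letting first $\nu\to\infty$ and then $\varepsilon\to0$ proves (8).

**Step 3: the coordinates.** For $X\in BUC(\mathbb R^N;\mathbb R^N)$, put $TX=(\nabla G_\nu)*(b\cdot X)$. By (4),
$$\|TX\|_\infty\le C_N\,\ell(\nu/2)\|X\|_\infty.$$
Fix $\nu$ with $C_N\ell(\nu/2)\le\frac14$. As in Step 1,
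$$
|TX-e^{-\nu\varepsilon}g_\varepsilon*TX|\le\|X\|_\infty\int_0^\varepsilon|\nabla g_t|*|b|\,dt\le e\,C_N\,\ell\Big(\frac1{2\varepsilon}\Big)\|X\|_\infty.
$$
By (8), it follows that $TX\in BUC$. Let $e_k$ be the constant coordinate vector fields, and define
$$
X_k=\sum_{n\ge0}T^ne_k,\qquad \chi_k=G_\nu*(b\cdot X_k),\qquad \Phi(x)=x+\chi(x). \tag{9}
$$

By (4), $\chi_k$ is bounded. Its distributional gradient is $TX_k=X_k-e_k\in BUC$. Thus $\Phi$, taken in its continuous version, is $C^1$, and $\nabla\Phi_k=X_k$.

For $\xi\in\mathbb R^N$ we have $(D\chi)^T\xi=\sum_{n\ge1}T^n\xi$, so $D\chi$ has operator norm at most $\frac13$ everywhere. By the contraction principle and the inverse function theorem, $\Phi$ is a bi-Lipschitz $C^1$ diffeomorphism of $\mathbb R^N$.

Finally, $\operatorname{div}X_k=\Delta\chi_k=\nu\chi_k-b\cdot X_k\in L^1_{\rm loc}$. By (F3),
$$
\operatorname{div}(\phi^2X_k)=\phi^2(\operatorname{div}X_k+b\cdot X_k)=\nu\phi^2\chi_k.
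$$
So (A2) holds with $\beta_k=\nu\chi_k$. ∎

## 4. Identification of the domain

In this section $\mu\in\mathcal K$, and $(\phi,\Phi)$ is any adapted pair.

**Lemma 6.** *Multiplication by $\phi$ is an automorphism of $W^{1,2}$, and*
$$
h(\phi v,\phi\zeta)=\int\phi^2\big(\nabla v\cdot\nabla\bar\zeta+qv\bar\zeta\big)\,dx\qquad(v,\zeta\in W^{1,2}). \tag{10}
$$

*Proof.* Let $\phi_\varepsilon$ be a mollification of $\phi$, and let $0\le\eta\in C_c^\infty$. Then
$$
\int\eta|\nabla\phi_\varepsilon|^2=\frac12\int\phi_\varepsilon^2\Delta\eta-\int\eta\,\phi_\varepsilon\Delta\phi_\varepsilon.
$$
The right side stays bounded as $\varepsilon\to0$, because $\phi$ is bounded and $\Delta\phi$ is a locally finite measure. Hence $\phi\in W^{1,2}_{\rm loc}$. By mollification, the equation in (A1) can therefore be tested with any function in $W^{1,2}\cap C_c$.

For $v\in C_c^\infty$, we have
$$|\nabla(\phi v)|^2=\phi^2|\nabla v|^2+\nabla\phi\cdot\nabla(\phi|v|^2).$$
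Testing (A1) with $\phi|v|^2$ gives (10) with $\zeta=v$.

By (F1), it follows that $\|\phi v\|_{W^{1,2}}\le C\|v\|_{W^{1,2}}$. Hence $\|v\nabla\phi\|_2\le C\|v\|_{W^{1,2}}$, and so also $\|v/\phi\|_{W^{1,2}}\le C\|v\|_{W^{1,2}}$. Density and polarisation finish the proof. ∎

**Proof of Theorem 1(b).** Let $w\in C_c^\infty$ and $v=w\circ\Phi$. Then
$$\phi^2\nabla v=\sum_k\big((\partial_kw)\circ\Phi\big)\,\phi^2\nabla\Phi_k.$$
Each factor $(\partial_kw)\circ\Phi$ is $C^1$. By (F3) and (A2),
$$
-\phi^{-2}\operatorname{div}(\phi^2\nabla v)+qv=(Aw)\circ\Phi. \tag{11}
$$
Together with (10), this gives
$$h(Uw,\phi\zeta)=\int (UAw)\,\overline{\phi\zeta}\,dx\qquad(\zeta\in W^{1,2}).$$
The functions $\phi\zeta$ exhaust $W^{1,2}$. Hence $Uw\in D(H)$ and $HUw=UAw$.

Since $H$ is closed and $C_c^\infty$ is dense in $W^{2,2}$, we get $UA_2U^{-1}\subset H$. By (F1) and (F2), these two operators have a common point in their resolvent sets. They are therefore equal.

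By consistency, $e^{-tH_p}=Ue^{-tA_p}U^{-1}$ on $L^2\cap L^p$, and hence on $L^p$. Thus $H_p=UA_pU^{-1}$, including equality of domains. The equivalence of norms follows from (F2).

Composition with $\Phi$ is an automorphism of $W^{1,p}$, and
$$(\nabla w)\circ\Phi=(D\Phi)^{-T}\nabla(w\circ\Phi)\qquad(w\in W^{1,p}).$$
This gives the second description of $D(H_p)$. ∎

**Proof of Theorem 1(c).** By (10), the operator $\phi^{-1}(\omega+H)\phi$ on $L^2(\phi^2dx)$ is associated with the Dirichlet form
$$\int\big(|\nabla v|^2+(q+\omega)|v|^2\big)\phi^2\,dx.$$
Its semigroup is symmetric, and is contractive and exponentially decaying on every $L^r(\phi^2dx)$.

The negative generator of a symmetric contraction semigroup has bounded imaginary powers on $L^p$ for $1<p<\infty$ [C]. So $\omega+H_p$ is an invertible sectorial operator with bounded imaginary powers. For such operators, the domains of fractional powers are the complex interpolation spaces [T, §1.15.3]. Therefore
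$$
D((\omega+H_p)^{s/2})=[L^p,D(H_p)]_{s/2}=U[L^p,W^{2,p}]_{s/2}=UH^{s,p}.\qquad∎
$$

We record one consequence. If $u\in UC_c^\infty$, then $u\in D(H)\cap C_c$, and $Hu$ is bounded with compact support. Testing the form with $C_c^\infty$ gives
$$
H_pu=Hu=-\Delta u+u\mu\quad\text{in distributions}\qquad(u\in UC_c^\infty). \tag{12}
$$

## 5. Necessity of the Kato condition

**Proof of Theorem 2.** If $\mu\in\mathcal K$, then (3) follows from Theorem 1 and (12). The converse uses the classical link between the Kato condition and continuity of potentials, as in [AS].

Assume (3), and let $L$ be the Lipschitz constant of $\Phi$. Fix $w_0\in C_c^\infty$ with $w_0=1$ on $B_{2L}(0)$. Given $x$, apply (3) to $w=w_0(\cdot-\Phi(x))$. Since $w\circ\Phi=1$ on $B_2(x)$, we obtain
$$
\phi\mu=\Delta\phi+f\quad\text{in }B_2(x),\qquad \|f\|_p\le C,
$$
with $C$ independent of $x$.

For $r\le\frac12$, let $K_r(y)=(\Gamma(|x-y|)-\Gamma(r))_+$. Since $p>N/2$, we have $\|K_r\|_{p'}=Cr^{2-N/p}$. For smooth $u$, Green's formula says that $\int K_r\Delta u$ equals the mean of $u-u(x)$ over $\partial B_r(x)$.

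Apply this to $u=\phi*\rho_\varepsilon$, where $\rho_\varepsilon\ge0$ is an even mollifier. Since $\mu$ has one sign,
$$
\int(K_r*\rho_\varepsilon)\,\phi\,d|\mu|\le\sup_{|y-y'|\le r}|\phi(y)-\phi(y')|+Cr^{2-N/p}.
$$
As $\varepsilon\to0$, we have $K_r*\rho_\varepsilon\to K_r$ at every point, with limit $+\infty$ at $x$. By Fatou's lemma, the same bound holds for $\int K_r\phi\,d|\mu|$.

This bound tends to $0$ as $r\to0$, uniformly in $x$. Since $\inf\phi>0$ and $K_r(y)\ge\frac12\Gamma(|x-y|)$ on $B_{r^2}(x)$, condition (1) follows. ∎

## 6. Isolated singularities and closed formulas

**Lemma 7.** *Let $V\in\mathcal K$ be a function, and suppose that $u\in L^p$ and $Vu\in L^p$. Then $u\in D(H_p)$ if and only if $u\in W^{2,p}$.*

*Proof.* Fubini's theorem gives $\|Vf\|_1\le\kappa(1)\|(1-\Delta)f\|_1$ for $f\in W^{2,1}$. Using cutoffs, we see that multiplication by $V$ is continuous from $W^{2,p}$ to $L^1_{\rm loc}$. The same holds for $V\circ\Phi^{-1}$, because (1) is invariant under bi-Lipschitz maps.

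Suppose $u=Uw\in D(H_p)$. Choose $w_n\in C_c^\infty$ with $w_n\to w$ in $W^{2,p}$. Then $Uw_n\to u$ in the graph norm, and $V\,Uw_n\to Vu$ in $L^1_{\rm loc}$. By (12), $H_pu=-\Delta u+Vu$. Hence $\Delta u\in L^p$, and so $u\in W^{2,p}$.

Conversely, suppose $u\in W^{2,p}$. Approximate $u$ in $W^{2,p}$ by test functions. Then (12) gives
$$\int u\,H_{p'}z=\int(-\Delta u+Vu)\,z\qquad(z\in UC_c^\infty).$$
By Theorem 1, $UC_c^\infty$ is a core for $H_{p'}$. Hence $u\in D((H_{p'})^*)=D(H_p)$. ∎

**Proof of Theorem 3.** The hypotheses imply $V\in\mathcal K$. For a separated set $Z$, put
$$Y_Z=\{w\in W^{2,p}:\delta_Z^{-\alpha}w\in L^p\}.$$
We first identify $Y_Z$, as in [MS, §4]. Take disjoint balls $B_z$ of one small radius centred at the points $z\in Z$. Outside these balls, $\delta_Z^{-\alpha}$ is bounded. In each case below, we estimate on $B_z$ and then sum the $p$-th powers over $z$.

*Case (i).* Choose $t$ with $\frac\alpha N<\frac1t<\min(\frac2N,\frac1p)$. Then $|x-z|^{-\alpha}\in L^t(B_z)$, and $W^{2,p}(B_z)\subset L^s(B_z)$ for $\frac1s=\frac1p-\frac1t$. Hölder's inequality gives $Y_Z=W^{2,p}$.

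*Case (ii).* Choose $\theta$ with $\alpha-\frac Np<\theta<\min(1,2-\frac Np)$. Morrey's inequality gives
$$|w(x)-w(z)|\le C|x-z|^\theta\|w\|_{W^{2,p}(B_z)}.$$
Here $|x-z|^{\theta-\alpha}\in L^p(B_z)$, whereas $|x-z|^{-\alpha}\notin L^p(B_z)$. Hence $Y_Z=\{w\in W^{2,p}:w|_Z=0\}$.

*Case (iii).* Now $p>N$, and
$$|w(x)-w(z)-\nabla w(z)\cdot(x-z)|\le C|x-z|^{2-N/p}\|w\|_{W^{2,p}(B_z)}.$$
Here $|x-z|^{2-N/p-\alpha}\in L^p(B_z)$, whereas no nonzero affine function times $|x-z|^{-\alpha}$ lies in $L^p(B_z)$. Hence $Y_Z=\{w\in W^{2,p}:w|_Z=0,\ \nabla w|_Z=0\}$.

Take $Z=\Phi(\Sigma)$. By Sobolev embedding on the balls $B_z$, the values $w(z)$ form an $\ell^p$ sequence in cases (ii) and (iii). So do the gradients $\nabla w(z)$ in case (iii). Thus a complement of $Y_Z$ in $W^{2,p}$ is given by the $\ell^p$ sums of the functions $\eta(y-z)$ in case (ii). In case (iii) we add the functions $(y_j-z_j)\eta(y-z)$. The map $U$ sends these to the functions $\psi$ in the statement.

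It remains to show that $UY_Z=Y_\Sigma$. Since $\delta_Z\circ\Phi$ is comparable to $\delta_\Sigma$, Theorem 1 gives
$$UY_Z=\{u\in D(H_p):\delta_\Sigma^{-\alpha}u\in L^p\}.$$
By Lemma 7, this space is $Y_\Sigma$. ∎

### An adapted pair in closed form

Write $x=(x',x'')\in\mathbb R^d\times\mathbb R^{N-d}$ with $2\le d\le N$, and put $r=|x'|$. Let $V=cr^{-\alpha}$ with $0<\alpha<2$. For $l=0,1$, define
$$
f_l(r)=\sum_{n\ge0}\frac{c^n\,r^{(2-\alpha)n}}{(2-\alpha)^{2n}\,n!\,\big(1+\frac{d-2+2l}{2-\alpha}\big)_n},
$$
where $(a)_n=a(a+1)\cdots(a+n-1)$. Let $\zeta$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

**Proposition 8.** *For small $\varepsilon>0$, the following pair is adapted to $V$:*
$$
\phi=1+\zeta(r/\varepsilon)\big(f_0(r)-1\big),\qquad
\Phi(x)=x+\zeta(r/\varepsilon)\Big(\frac{f_1(r)}{f_0(r)}-1\Big)(x',0).
$$

*Proof.* Near $0$ we have $|f_l-1|+r|f_l'|\le Cr^{2-\alpha}$. Hence $\phi-1$ and $D\Phi-I$ are uniformly continuous and of size $O(\varepsilon^{2-\alpha})$. It remains to check the equations in (A1) and (A2).

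Termwise differentiation gives
$$f_l''+\frac{d-1+2l}{r}f_l'=cr^{-\alpha}f_l.$$
So on $\{0<r<\varepsilon\}$, the functions $\phi$ and $\phi\Phi_k$ solve $\Delta u=Vu$. On this set,
$$\operatorname{div}(\phi^2\nabla\Phi_k)=\phi\,\Delta(\phi\Phi_k)-\phi\Phi_k\,\Delta\phi=0.$$
This identity and $\Delta\phi=V\phi$ hold in distributions across $\{r=0\}$. Indeed, the boundary terms on $\{r=s\}$ are $O(s^{d-1}+s^{d-\alpha})$ and vanish as $s\to0$.

On $\{r>\varepsilon/2\}$, the potential and the first two derivatives of $\phi$ and $\Phi$ are bounded. Hence $q$ and $\beta_k$ are bounded. ∎

For $d=N$ and $\Sigma=\{0\}$, the functions in Theorem 3 equal $f_0(|x|)$ and $x_jf_1(|x|)$ near the origin. The functions of [MS] are partial sums of these series. The omitted tails are $O(|x|^2)$ with bounded second derivatives, so we recover (2). For $d<N$, Theorem 1 and Proposition 8 give the domain explicitly for a singularity along a subspace.

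## 7. Many-body potentials

We prove Theorem 4. Since $\int_{B_r(x)}|V|\le Cr^{N-\alpha}$, we have $V\in\mathcal K$. Recall that $b=2\nabla\phi/\phi$.

**Proof of (i).** Choose $s\in[\alpha,2)$ with $s>1$ and $(s-1)p<d$. Then $|V|\le C(1+\sum_i\delta_{P_i}^{-s})$.

Use orthonormal coordinates in which $P_i=\{x'=0\}$. Integrating $J_\tau$ over $x''$ gives the corresponding kernel in $\mathbb R^d$, which is at most $C|x'|^{1-d}$. Since $1<s<d$, we have $|x'|^{1-d}*|x'|^{-s}=C|x'|^{1-s}$ in $\mathbb R^d$. So (7) yields
$$|b|\le C\Big(1+\sum_i\delta_{P_i}^{1-s}\Big).$$
Choose $t$ with $\frac{s-1}d<\frac1t<\min(\frac1d,\frac1p)$. Then $|x'|^{1-s}\in L^t(\mathbb R^d)+L^\infty(\mathbb R^d)$. Apply the inequalities of Hölder and Sobolev in $x'$ and integrate over $x''$. This gives
$$
\|bf\|_p\le C\|f\|_{W^{1,p}}\qquad(f\in W^{1,p}). \tag{13}
$$

Let $w\in C_c^\infty$ and $v=w\circ\Phi$. By (11) and (F3),
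$$-\Delta v=(Aw)\circ\Phi+b\cdot\nabla v-qv.$$
We have $|\nabla v|\le C|(\nabla w)\circ\Phi|$. Applying (13) to the components of $(\nabla w)\circ\Phi$ gives $\|\Delta v\|_p\le C\|w\|_{W^{2,p}}$. Hence $\|v\|_{W^{2,p}}\le C\|w\|_{W^{2,p}}$. By density, $D(H_p)\subset\phi W^{2,p}$.

Conversely, let $v\in C_c^\infty$ and put $f=\phi(-\Delta v-b\cdot\nabla v+qv)$. Then $f\in L^2\cap L^p$, and $\|f\|_p\le C\|v\|_{W^{2,p}}$ by (13). By (10), $\phi v\in D(H)$ and $H(\phi v)=f$. Consistency of the resolvents gives $\phi v\in D(H_p)$ and $H_p(\phi v)=f$. Since $H_p$ is closed, $\phi W^{2,p}\subset D(H_p)$. ∎

**Proof of (ii).** Suppose that $D(H_p)\subset FW^{2,p}$ with $F,1/F\in L^\infty$. We show that $(\alpha-1)p<d$.

On any ball, $\phi$ and $\phi\Phi_k$ agree with elements of $UC_c^\infty$. Hence $\phi/F$ and $\phi\Phi_k/F$ belong to $W^{2,p}_{\rm loc}\cap L^\infty_{\rm loc}$. By the Gagliardo–Nirenberg inequality, this space is contained in $W^{1,2p}_{\rm loc}$. It is therefore closed under quotients whose denominator is bounded away from $0$. Thus $\Phi_k\in W^{2,p}_{\rm loc}$.

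It follows that $b\cdot\nabla\Phi_k=\beta_k-\Delta\Phi_k\in L^p_{\rm loc}$ for every $k$. Since $(D\Phi)^{-1}$ is bounded, $\nabla\phi\in L^p_{\rm loc}$.

Place the origin at a point of $P_1$ that lies on no other $P_i$, with $P_1=\{x'=0\}$. Near the origin, $\Delta\phi=(V-q)\phi$ has one sign and modulus at least $c|x'|^{-\alpha}$, for some $c>0$.

Test with $\xi_r=\xi'(x'/r)\,\xi''(x'')$, where $\xi',\xi''\ge0$ are nonzero test functions supported near $0$. If $d=N$, omit $\xi''$. As $r\to0$,
$$
c'r^{d-\alpha}\le\Big|\int\nabla\phi\cdot\nabla\xi_r\Big|\le Cr^{d-1-d/p}\,\|\nabla\phi\|_{L^p(\operatorname{supp}\xi_r)}=o\big(r^{d-1-d/p}\big),
$$
with $c'>0$. This forces $(\alpha-1)p<d$. ∎

## 8. Regularity of eigenfunctions

We prove Theorem 5. The growth condition implies (1). Covering $\mathbb R^N$ by cubes of side $\min(\sqrt t,1)$ shows that
$$\|g_t*|\mu|\|_\infty\le C(1+t^{\gamma/2-1}).$$
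By (7), and because $\gamma<1$,
$$
\|g_t*|b|\|_\infty\le C\int_0^\infty e^{-\tau s}s^{-1/2}\big(1+(t+s)^{\gamma/2-1}\big)\,ds\le C\big(1+t^{(\gamma-1)/2}\big).
$$

Both $\phi-1$ and $X_k-e_k$ have the form $F=\int_0^\infty e^{-at}F_t\,dt$ with $a>0$. The respective integrands are $F_t=-g_t*(\phi\mu)$ and $F_t=(\nabla g_t)*(b\cdot X_k)$. In both cases, the preceding bounds and $|D^jg_t|\le Ct^{-j/2}g_{2t}$ give
$$\|F_t\|_\infty+\sqrt t\,\|\nabla F_t\|_\infty\le C(1+t^{\gamma/2-1}).$$
For $|x-y|=r\le1$, split the integral at $t=r^2$:
$$
|F(x)-F(y)|\le C\int_0^{r^2}t^{\gamma/2-1}\,dt+Cr\int_{r^2}^\infty e^{-at}t^{-1/2}(1+t^{\gamma/2-1})\,dt\le Cr^\gamma.
$$
So $\phi$ and $D\Phi$ are of class $C^{0,\gamma}$. Since $q=\lambda(1-\phi)/\phi$ and $\beta_k=\nu\chi_k$, all coefficients of $A$ are of class $C^{0,\gamma}$.

If $Hu=Eu$, then by Theorem 1 the function $w=U^{-1}u\in W^{2,2}$ solves $(A-E)w=0$. A $W^{2,2}_{\rm loc}$ solution of a homogeneous uniformly elliptic equation with $C^{0,\gamma}$ coefficients belongs to $C^{2,\gamma}_{\rm loc}$ [GT, Theorem 9.19]. This proves the first assertion.

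A Coulomb potential on $\mathbb R^N=\mathbb R^{3n}$ satisfies $\int_{B_r(x)}|V|\le Cr^{N-1}$. So the hypothesis holds for every $\gamma<1$. The pair of Section 3 does not depend on $\gamma$.

For the last assertion, take $H=-\Delta-4/r$ in $\mathbb R^3$, where $r=|x|$. Among its eigenfunctions are
$$u_0=e^{-2r},\qquad u_j=x_je^{-r}\quad(j=1,2,3),\qquad u_4=(1-r)e^{-r}.$$
Suppose that $u_i=F\cdot(w_i\circ\Psi)$ for all five, with $w_i\in C^3$ and $\Psi$ a $C^1$ diffeomorphism. Then $w_0$ has no zeros. The $C^3$ map $Y=(w_1,w_2,w_3)/w_0$ satisfies $Y(\Psi(x))=xe^r$, so $DY(\Psi(0))$ is invertible.

Hence $R=(w_4/w_0)\circ Y^{-1}$ is $C^3$ near $0$, and $R(xe^r)=(1-r)e^r$. For $y=xe^r$ we have $r=|y|-|y|^2+O(|y|^3)$. Therefore
$$
R(y)=1-\tfrac12r^2-\tfrac13r^3+O(r^4)=1-\tfrac12|y|^2+\tfrac23|y|^3+O(|y|^4).
$$
Since $|y|^3$ is not a polynomial, this contradicts Taylor's formula. ∎
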